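\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\had}{\operatorname{had}}
\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\title{Complete minors in Markoff graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the graph of solutions to $x^2+y^2+z^2=xyz+k$ over a field of odd order $q$ has a complete minor on at least $cq$ vertices, where $c>0$ is independent of $q$ and $k$. This is best possible up to the value of $c$. For the Markoff graphs mod $p$, it strengthens non-planarity to the bound predicted by the expansion conjecture. In place of expansion, the proof uses a character sum estimate for short paths between conics. We also find every prime $p$ and every $k$ for which the graph is planar. There are none with $p>7$.
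\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $k\in\F_q$. The Markoff graph $G_{q,k}$ has a vertex for each solution in $\F_q^3$ of
\begin{equation}\label{eq:markoff}
x^2+y^2+z^2=xyz+k,
\end{equation}
and each vertex is adjacent to its images under the three involutions
\begin{align*}
m_1(x,y,z)&=(yz-x,y,z),\\
m_2(x,y,z)&=(x,xz-y,z),\\
m_3(x,y,z)&=(x,y,xy-z).
\end{align*}
We ignore loops. The classical case is $G_{p,0}$, from which one usually removes the isolated vertex $(0,0,0)$. De Courcy-Ireland \cite[Theorem 1.1]{dCI} proved that $G_{p,0}$ is planar exactly when $p\in\{2,3,7\}$. Equivalently, for every other prime it has $K_5$ or $K_{3,3}$ as a minor.

We determine the order of magnitude of the largest complete minor. The \emph{Hadwiger number} $\had(G)$ is the largest $t$ for which $G$ contains $t$ disjoint connected sets of vertices with an edge between every two of them.

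\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every odd prime power $q$ and every $k\in\F_q$,
\[
cq\le \had(G_{q,k})\le q+3 .
\]
\end{theorem}

Thus every graph on at most $cp$ vertices is a minor of the Markoff graph mod $p$. Non-planarity was studied in \cite{dCI} as a test of the conjecture, going back to Bourgain, Gamburd and Sarnak \cite{BGS}, that these graphs form an expander family. An expander of bounded degree on $V$ vertices has a complete minor of order $\sqrt V$ (see \cite{KN}), and here $V\sim p^2$. Theorem~\ref{thm:main} establishes this consequence of the conjecture unconditionally.

Our constant $c$ is very small, so small primes need a separate argument. For planarity, we can give the complete answer for all $k$.

\begin{theorem}\label{thm:planar}
Let $p$ be prime and $k\in\F_p$. Then $G_{p,k}$ is planar if and only if $p=2$ or $(p,k)$ is one of
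\[
(3,0),\quad (3,1),\quad (5,1),\quad (5,4),\quad (7,0),\quad (7,4).
\]
\end{theorem}

The case $k=0$ is de Courcy-Ireland's theorem, which we quote. The closest later work is by Satake and Yamasaki \cite{SY}. For each integer $k\ne4$, they construct subdivisions of $K_{3,3}$ in $G_{p,k}$ for a set of primes of density at least $1/2$, and at least $13/16$ for almost all $k$. They also find four disjoint subdivisions for a positive density of primes, and show for $p>3$ that $G_{p,0}$ embeds in the torus or projective plane only if $p=7$. It is shown in \cite{dCI} that the genus of $G_{p,0}$ has order $p^2$. Large genus does not force a large complete minor, as a chain of copies of $K_{3,3}$ shows.

The idea behind Theorem~\ref{thm:main} is to contract conics. The vertices with a given first coordinate form a conic preserved by $m_2$ and $m_3$, and $m_1$ joins a typical conic to a positive proportion of the others. This suggests a dense minor on about $q$ vertices, but there are two obstacles. A conic need not be connected: the number of its components depends on the factors of $q\pm1$. Moreover, density alone guarantees a complete minor only of order $q/\sqrt{\log q}$ \cite{Ko,Th}. We overcome both with short paths, called bridges, that go from one conic to another along a third. Bridges first glue the components of a conic together. They then supply the missing adjacencies in stages, each of which halves the number that remain. Building the connected sets one at a time, from a long part with short paths attached, follows the pattern of Plotkin, Rao and Smith \cite{PRS} and Krivelevich and Nenadov \cite{KN}. The parametrization of the conics and the use of Weil's bound to pass between them come from \cite{BGS}. The new arithmetic input is an estimate that is uniform in the length of the bridge.

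Theorem~\ref{thm:planar} combines the Euler characteristic method of \cite{dCI} with the following explicit criterion. We write $\Fb$ for an algebraic closure of $\F_p$.

\begin{theorem}\label{thm:squares}
Let $p$ be an odd prime. Suppose $\beta=\zeta+\zeta^{-1}$ lies in $\F_p$, where $\zeta\in\Fb^\times$ has odd order. If $k-\beta^2$ is a non-zero square in $\F_p$, then $G_{p,k}$ is not planar.
\end{theorem}

The choice $\zeta=1$, $k=0$ recovers the case $p\equiv1\bmod 4$ of \cite{dCI}. Roots of unity of odd order also underlie the construction in \cite{SY}, which uses a different configuration and a different quadratic condition.

The Markoff graph mod $p$ is connected for large $p$ by \cite{BGS} and Chen's theorem \cite{Ch}, and a recent preprint of Jabara \cite{Ja} treats all $p\ge5$. Ma, Yang and Yang \cite{MYY} show that its components are $2$-connected. None of these results is needed for Theorem~\ref{thm:main}.

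In Section~\ref{sec:bridges}, we define bridges and state the main estimate for them. Section~\ref{sec:strategy} deduces Theorem~\ref{thm:main} for $k\ne4$, and Sections~\ref{sec:critical} and~\ref{sec:count} prove the estimate. Section~\ref{sec:squares} proves Theorem~\ref{thm:squares}. The degenerate case $k=4$ is treated in Section~\ref{sec:cayley}, and Section~\ref{sec:planar} completes the proof of Theorem~\ref{thm:planar}. Section~\ref{sec:conclusion} records what remains open.

\section{Conics and bridges}\label{sec:bridges}

For odd $q$, Carlitz \cite{Ca} showed that the number of vertices of $G_{q,k}$ is
\begin{equation}\label{eq:carlitz}
V=q^2+\legendre{k-4}{q}\left(3+\legendre{k}{q}\right)q+1,
\end{equation}
where $\legendre{\cdot}{q}$ is the quadratic character of $\F_q$. This gives the upper bound in Theorem~\ref{thm:main}. Indeed, all degrees are at most $3$, so at most $m+2$ edges leave a connected set of $m$ vertices. Each of the $t$ sets forming a $K_t$ minor therefore has at least $t-3$ vertices. Hence $t(t-3)\le V<(q+4)(q+1)$, and $t\le q+3$.

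From here to the end of Section~\ref{sec:count}, we assume that $k\ne4$ and that $q$ is odd and larger than a suitable absolute constant. Smaller $q$ are covered by decreasing $c$. All implied constants are absolute.

Let $C_a$ be the set of vertices with first coordinate $a$, and let
\[
\cS=\{a=\lambda+\lambda^{-1} : \lambda\in\F_q^\times,\ a^2\ne4,\ a^2\ne k\},\qquad |\cS|=q/2+O(1).
\]
For $a=\lambda+\lambda^{-1}$, the equation of $C_a$ is
\begin{equation}\label{eq:factor}
(z-\lambda^{-1}y)(z-\lambda y)=k-a^2 .
\end{equation}
If $a\in\cS$, the conic is therefore parametrized bijectively by $\mu\in\F_q^\times$:
\begin{equation}\label{eq:param}
P_\lambda(\mu)=\Big(a,\ \mu+\frac{\rho}{\mu},\ \lambda\mu+\frac{\rho}{\lambda\mu}\Big),\qquad
\rho=\frac{a^2-k}{a^2-4},\qquad \mu=\frac{z-\lambda^{-1}y}{\lambda-\lambda^{-1}} .
\end{equation}
The rotation $R=m_3\circ m_2$ acts by $\mu\mapsto\lambda^2\mu$.

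A \emph{progression} is a subset of $C_a$ whose parameters have the form $\mu_0\gamma^j$ for $0\le j<N$, with $N$ at most the order of $\gamma$. For $d\mid q-1$, a \emph{$d$-coset} is a subset of some $C_a$, $a\in\cS$, whose parameters form a coset of the $d$-th powers in $\F_q^\times$. There are $d|\cS|$ of these. Neither notion depends on the choice of $\lambda$, since inverting $\lambda$ replaces $\mu$ by $\rho/\mu$.

Let $d_a$ be the index of $\langle\lambda^2\rangle$ in $\F_q^\times$. The orbits of $R$ on $C_a$ are its $d_a$-cosets, and each is a progression. The subgraph induced on $C_a$ has at most $d_a$ components, each a path or a cycle. The moves along a path in $C_a$ alternate between $m_2$ and $m_3$, so its vertex set is a disjoint union of at most two progressions.

For $n\ge1$, put
\[
u_n=m_1\circ R^n\circ m_1 .
\]
The \emph{bridge} of \emph{span} $n$ from a vertex $P$ is the walk from $P$ to $u_nP$ spelled out by this word. Its \emph{interior} is the set of vertices on the part from $m_1P$ to $R^nm_1P$. This is a connected subset of a single conic $C_b$, and we call $b$ the \emph{level} of the bridge. The bridge \emph{joins} $I$ to $Y$ if $P\in I$ and $u_nP\in Y$.

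Along the bridge from $P_\lambda(\mu)$, the coordinates are Laurent polynomials in $\mu$. At each step, the product of the two unchanged coordinates has a pole of higher order than the coordinate being replaced. The orders of the poles, both at $\mu=0$ and at $\mu=\infty$, are therefore
\begin{multline}\label{eq:poles}
(0,1,1)\to(2,1,1)\to(2,3,1)\to(2,3,5)\to\cdots\\
\to(2,4n-1,4n+1)\to(8n,4n-1,4n+1).
\end{multline}
The same recursion, started at $(1,1,1)$, shows that the first coordinates of $u_n$ and $u_n^{-1}$ are polynomials of degree at most $8n$ in $x,y,z$.

\begin{lemma}\label{lem:counts}
Let $L\ge1$ be an integer and let $a\in\cS$.
\begin{enumerate}
\item A bridge of span at most $L$ has at most $3L$ interior vertices. Each vertex is interior to at most $3L^2$ such bridges.
\item For each $b\in\F_q$, at most four points $P\in C_a$ have $m_1P\in C_b$.
\item For all but $O(L^2)$ points $P\in C_a$, the points $u_1P,\dots,u_LP$ are distinct.
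\item We have $\sum_{b\in\cS}d_b\le q^{1+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bridge of span $n$ has $2n+1$ interior positions, and the vertex in any one position determines the bridge. This gives (1). Part (2) holds because the first coordinate of $m_1P_\lambda(\mu)$ is a rational function of degree $4$. If $u_nP=u_{n+j}P$, then $R^j$ fixes $m_1P$. Comparing third coordinates in (\ref{eq:poles}), this happens for at most $8j+2$ points $P\in C_a$, which gives (3). Finally, the sum in (4) is at most $\sum_{m=1}^{q-1}\gcd(2m,q-1)$, which is at most $2q$ times the number of divisors of $q-1$.
\end{proof}

The main estimate says that a union of few progressions is joined to nearly every coset in many ways. Its proof occupies Sections~\ref{sec:critical} and~\ref{sec:count}.

\begin{proposition}\label{prop:key}
There is an absolute constant $\delta\in(0,1/20]$ and a set $\cS'\subseteq\cS$, with $|\cS\setminus\cS'|\le\sqrt q$, such that the following holds. Let $a\in\cS'$, and let $I\subseteq C_a$ be a disjoint union of at most $q^\delta$ progressions, with $|I|=\theta(q-1)>0$. Let $d\mid q-1$, and let $L\le q^\delta$ be a positive integer. Then all but
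\[
O\Big(\frac{d^2q}{\theta^2L}\Big)
\]
of the $d$-cosets $Y$ have the property that the bridges of span at most $L$ joining $I$ to $Y$ occur at $\theta L/(64d)$ or more different levels.
\end{proposition}

\section{Building the minor}\label{sec:strategy}

In this section, we prove Theorem~\ref{thm:main} for $k\ne4$, assuming Proposition~\ref{prop:key}. Put
\[
D=q^{\delta/10},\qquad \cT=\{a\in\cS' : d_a\le D\}.
\]
By Lemma~\ref{lem:counts}(4), $|\cT|=(1/2+o(1))q$. To keep the stages of the construction apart, we colour the elements of $\F_q$. A vertex takes the colour of its first coordinate, and a bridge takes the colour of its level.

\begin{lemma}\label{lem:colour}
There is a colouring of $\F_q$ with colours \textup{white}$,0,1,2,\dots$ such that at least $q/5$ elements of $\cT$ are white and the following holds. For all $I,\theta,d,L$ as in Proposition~\ref{prop:key} and all $0\le j\le q$, the set $I$ is joined to all but
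\begin{equation}\label{eq:missed}
O\Big(\frac{(j+1)^2d^2q}{\theta^2L}\Big)
\end{equation}
of the $d$-cosets by a bridge of colour $j$ and span at most $L$.
\end{lemma}

\begin{proof}
Colour the elements independently, using white with probability $1/2$ and $j$ with probability $\pi_j=1/(2(j+1)(j+2))$. The condition on white elements holds with probability $1-o(1)$.

Fix $I,d,L,j$, and let $X$ be the number of $d$-cosets that are missed. A coset with the property in Proposition~\ref{prop:key} is missed with probability at most
\[
\exp\Big(-\frac{\pi_j\theta L}{64d}\Big)\le\frac{64d}{\pi_j\theta L}.
\]
There are at most $dq$ cosets, so $\mathbb{E}X$ is bounded by (\ref{eq:missed}). By Lemma~\ref{lem:counts}(2), changing the colour of one element changes $X$ by at most $4L$. The bounded differences inequality \cite{McD} gives
\[
\mathbb{P}\big(X\ge\mathbb{E}X+q/L\big)\le\exp\Big(-\frac{2(q/L)^2}{q(4L)^2}\Big)\le\exp(-\sqrt q).
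\]
There are only $\exp(O(q^\delta\log q))$ choices of $I,d,L,j$, so some colouring works for all of them.
\end{proof}

Fix such a colouring. We use colour $0$ to repair the disconnected conics.

\begin{lemma}\label{lem:clusters}
There are $\lfloor q/20\rfloor$ disjoint connected sets, consisting of white vertices and vertices of colour $0$, each of which contains a whole white conic $C_a$ with $a\in\cT$.
\end{lemma}

\begin{proof}
Take $L=\lfloor q^\delta\rfloor$. Call an ordered pair $(a,a')$ of distinct white elements of $\cT$ \emph{good} if every $R$-orbit in $C_a$ is joined to every $R$-orbit in $C_{a'}$ by a bridge of colour $0$ and span at most $L$. Given $a$, apply Lemma~\ref{lem:colour} to each of the at most $D$ orbits $I\subseteq C_a$, for which $\theta\ge1/D$, and to each divisor $d\le D$ of $q-1$. This excludes $O(D^6q/L)=o(q)$ values of $a'$. So all but $o(q^2)$ pairs are good.

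For each good pair, fix one bridge for each pair of orbits. The interiors of these bridges, at most $D^2$ in number, form a connected set together with $C_a$ and $C_{a'}$. We select such sets greedily. While fewer than $q/20$ have been selected, at least $q/10$ white elements of $\cT$ are unused. By Lemma~\ref{lem:counts}(1), the interiors already selected meet the interiors of at most $9qD^2L^3=o(q^2)$ bridges of span at most $L$, and each of these rules out at most one pair. A good pair is therefore still available.
\end{proof}

Call these sets \emph{clusters}, and distinguish one conic $C_a$ as above in each. Some clusters will be kept whole, and others cut into pieces. Let $J=\lceil\log_2q\rceil$.

\begin{lemma}\label{lem:handles}
There is an absolute constant $A$ for which one can find at least $q/100$ sets called \emph{cores}, and families $\cH_1,\dots,\cH_J$ of sets called \emph{handles}, with the following properties.
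\begin{enumerate}
\item The cores and handles are connected and pairwise disjoint, and their vertices are white or of colour $0$.
\item Each $\cH_j$ has at least $q/200$ members.
\item For each core and each $j$, at least $19/20$ of the handles in $\cH_j$ are joined to that core by a bridge of colour $j$ and span at most $L_j=Aj^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set aside $\lfloor q/40\rfloor$ clusters as candidate cores, and assign $\lfloor q/(100j^2)\rfloor$ others to each $j\le J$. There are enough clusters, because $1/40+\pi^2/600<1/20$.

Consider a cluster assigned to $j$, with conic $C_a$. Choose a spanning path in each component of $C_a$, and extend these paths to a spanning tree of the cluster. A subtree meets each of the paths in a subpath, if at all. So it meets $C_a$ in a disjoint union of at most $2D\le q^\delta$ progressions.

Root the tree at a leaf, so that each vertex has at most two children, and put $m=\lfloor (q-1)/(2j^2)\rfloor$. Choose a vertex furthest from the root among those whose descendants, including itself, contain at least $m$ points of $C_a$. These descendants form a subtree with fewer than $2m$ points of $C_a$. Detach it and repeat, $j^2$ times in all. Let $\cH_j$ consist of the subtrees obtained from all the clusters assigned to $j$. Then (1) and (2) hold, and each handle meets its conic in a set $I$ with $\theta\ge1/(3j^2)$.

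For a fixed positive integer $A$, we have $L_j\le q^\delta$ once $q$ is large. By Lemma~\ref{lem:colour} with $d=1$, each handle in $\cH_j$ is joined as in (3) to all but $O(q/(Aj^2))$ candidate cores. By double counting, only $O(q/(Aj^2))$ candidates violate (3) for this $j$. The total over $j$ is $O(q/A)$. Choose $A$ to make it at most $q/100$, and discard these candidates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ne4$]
For each handle and core that are joined as in Lemma~\ref{lem:handles}(3), fix one such bridge and call it their \emph{link}. Let $t=\lfloor\varepsilon q\rfloor$, where $\varepsilon\le1/2000$ is an absolute constant to be chosen. We construct disjoint connected sets $Z_1,\dots,Z_t$ in turn. Each $Z_i$ will consist of one core and, for each $j\le J$, at most one handle from $\cH_j$ and the interiors of at most $2^{2-j}t$ links of colour $j$.

At any time, call a link \emph{blocked} if its interior meets one of the sets already completed. Call a core \emph{spoiled} if, for some $j$, more than $|\cH_j|/20$ of its links of colour $j$ are blocked. A spoiled core stays spoiled. By Lemma~\ref{lem:counts}(1), the completed sets contain at most $t\cdot2^{2-j}t\cdot3L_j$ vertices of colour $j$, and these block at most $36\cdot2^{-j}t^2L_j^3$ links. Each link belongs to a single core, so the number of spoiled cores never exceeds
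\begin{equation}\label{eq:spoiled}
\frac{4000}{q}\sum_{j\ge1}36\cdot2^{-j}t^2A^3j^{24}\le\frac t2,
\end{equation}
provided $\varepsilon$ is small enough. An unspoiled core has unblocked links to at least $9/10$ of each family $\cH_j$.

To construct $Z_i$, start with a core that is neither used nor spoiled. One exists because $3t/2<q/100$. Let $U_1$ be the set of unspoiled cores among those of $Z_1,\dots,Z_{i-1}$. For $j=1,2,\dots$, as long as $U_j$ is non-empty, proceed as follows. Among the handles in $\cH_j$:
\begin{itemize}
\item at most $1/10$ have been used, since $t\le q/2000$;
\item at most $1/10$ lack an unblocked link to the core of $Z_i$;
\item at most $1/5$ have unblocked links to fewer than half of the cores in $U_j$, by double counting.
\end{itemize}
Choose a handle outside these three classes. Add it to $Z_i$, along with the interiors of its unblocked links to the core of $Z_i$ and to the cores in $U_j$. Let $U_{j+1}$ consist of the cores in $U_j$ that were not reached.

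We have $|U_j|\le2^{1-j}t$, so stage $j$ uses at most $|U_j|+1\le2^{2-j}t$ links, and the process stops after at most $J$ stages. The resulting set $Z_i$ is connected, disjoint from the earlier sets, and adjacent to every core in $U_1$.

At the end, discard each $Z_i$ whose core is spoiled. By (\ref{eq:spoiled}), at least $t/2$ sets remain. If $Z_i$ and $Z_{i'}$ remain and $i<i'$, then the core of $Z_i$ was unspoiled when $Z_{i'}$ was constructed, so the two sets are adjacent. Hence $\had(G_{q,k})\ge t/2$.
\end{proof}

\section{Critical values}\label{sec:critical}

Let $f_n(\mu)$ be the first coordinate of $u_nP_\lambda(\mu)$. It records the conic on which a bridge ends. We will show that different spans behave independently, by locating the critical values of $f_n$.

Replacing $\mu$ by $-\mu$ effects the sign change $(x,y,z)\mapsto(x,-y,-z)$, which commutes with the moves. Therefore
\[
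f_n(\mu)=F_n(\mu^2),
\]
where, by (\ref{eq:poles}), $F_n(s)$ is a Laurent polynomial with poles of order $4n$ at $0$ and $\infty$. If $p\nmid n$, then $F_n'$ has exactly $8n$ zeros in $\Fb^\times$, counted with multiplicity.

\begin{lemma}\label{lem:critical}
There is an absolute constant $B\ge1$ such that, for every $L\ge1$, all but $O(L^B)$ values $a\in\cS$ have the following property. For $n\le L$ prime to $p$, each $F_n$ has $8n$ distinct finite critical values. No two of these functions share a finite critical value, and none has $\pm2$ or $\pm\sqrt k$ as a critical value.
\end{lemma}

\begin{proof}
First treat $\lambda$ as an indeterminate over $\Fb$. Put
\[
\Delta_n(T)=\prod_{F_n'(s)=0}\big(T-F_n(s)\big),
\]
a monic polynomial of degree $8n$ over $\Fb(\lambda)$. Let $\Delta$ be the product of the $\Delta_n$ for $n\le L$ prime to $p$. The coefficients of $F_n$ have degree $O(n)$ as rational functions of $\lambda$. Writing $\Delta_n$ as a normalized resultant, we see that the discriminant of $\Delta$ and the values $\Delta(\pm2)$, $\Delta(\pm\sqrt k)$ have degree $O(L^B)$ for an absolute $B$. Their formation commutes with specializing to any $a\in\cS$, since the extreme coefficients of $F_n$ do not vanish there. So it suffices to prove that, for indeterminate $\lambda$, the roots of $\Delta$ are distinct and do not lie in $\Fb$.

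Let $v$ be the valuation on an algebraic closure of $\Fb((1/\lambda))=\Fb((1/a))$ with $v(1/a)=1$. We claim that, for each choice of sign, $\Delta_n$ has a root $T$ with
\begin{equation}\label{eq:valuation}
v(T\mp2)=\frac1{4n}.
\end{equation}
The degree of such a root over $\Fb((1/a))$ is a multiple of $4n$. So is its separable degree, since $p\nmid4n$. It therefore has at least $4n$ distinct conjugates, all satisfying (\ref{eq:valuation}). The two signs then account for all $8n$ roots of $\Delta_n$. These roots are distinct and satisfy $v(T^2-4)=1/(4n)$, so they are non-constant and differ for different $n$. Thus the lemma follows from the claim.

To prove the claim, we work backwards from the far end of the bridge. Let $w,\tau$ be variables, and consider $P'=(x',1/\tau,w/\tau)$. Equation (\ref{eq:markoff}) for $P'$ reads $x'=w+w^{-1}+\tau^2(x'^2-k)/w$. It has a solution in $\Fb[w,w^{-1}][[\tau^2]]$, namely
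\begin{equation}\label{eq:xprime}
x'=w+w^{-1}+\frac{(w+w^{-1})^2-k}{w}\,\tau^2+O(\tau^4).
\end{equation}
Let $P=u_n^{-1}P'$. Along the way from $P'$ to $P$, the pole orders in $\tau$ follow (\ref{eq:poles}) with the last two coordinates exchanged. At each step, the product has a pole of order at least $2$ greater than that of the term subtracted. The first coordinate of $P$ is therefore
\[
x=w^e\tau^{-8n}\big(1+O(\tau^2)\big)
\]
for some integer $e$. It follows that
\begin{equation}\label{eq:jacobian}
\frac{\tau}{x}\left(\frac{\partial x'}{\partial w}\frac{\partial x}{\partial\tau}-\frac{\partial x'}{\partial\tau}\frac{\partial x}{\partial w}\right)=-8n(1-w^{-2})+O(\tau^2).
\end{equation}
By Hensel's lemma, this vanishes for a power series $w=\pm1+O(\tau^2)$ in $\Fb[[\tau]]$. Substitute this series for $w$. Then $P$ becomes a point over $\Fb((\tau))$ whose first coordinate, which we identify with $a$, has a pole of order $8n$. Thus $v(\tau)=1/(8n)$, and (\ref{eq:xprime}) becomes
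\[
x'=\pm2\pm(4-k)\tau^2+O(\tau^4).
\]
Since $k\ne4$, the element $T=x'$ satisfies (\ref{eq:valuation}).

It remains to see that $x'$ is a critical value. The tangent vectors $\partial P'/\partial w$ and $\partial P'/\partial\tau$ are independent, as their last two coordinates show. The vanishing of (\ref{eq:jacobian}) therefore means that the functions $x$ and $x\circ u_n$ on the surface have dependent differentials at $P$. Since $a^2\ne4,k$, we may write $P=P_\lambda(\mu)$ and use $(\lambda,\mu)$ as local coordinates. In these coordinates the Jacobian of the two functions is $(1-\lambda^{-2})f_n'(\mu)$. Hence $F_n'(\mu^2)=0$, and $x'=F_n(\mu^2)$ is a root of $\Delta_n$.
\end{proof}

We now fix $\delta=\min(1/20,1/(3B))$, and let $\cS'$ be the set of $a\in\cS$ having the property in Lemma~\ref{lem:critical} for $L=q^\delta$. Then $|\cS\setminus\cS'|\le\sqrt q$ for large $q$.

\section{Counting bridges}\label{sec:count}

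In this section, we prove Proposition~\ref{prop:key}. We use Weil's bounds in the following form \cite{We,Pe}. A smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$ has $q+1+O(g\sqrt q)$ rational points. Suppose $\chi$ is a character of $\F_q^\times$ of order $e$, and $\xi$ is a rational function on the curve, defined over $\F_q$, which is not an $e$-th power over $\Fb$. If $\xi$ has $m$ distinct zeros and poles, then
\begin{equation}\label{eq:weil}
\Big|\sum_P\chi(\xi(P))\Big|\le(2g-2+m)\sqrt q,
\end{equation}
where $P$ runs over the rational points other than these zeros and poles.

Irreducibility will come from the following standard fact. The same reasoning is applied to the curves of \cite{BGS} in \cite[Lemma 3.1]{Ja}.

\begin{lemma}\label{lem:tame}
Let $g_1,\dots,g_r$ be non-constant rational functions over $\Fb$, all of whose ramification indices are prime to $p$. The monodromy group of each $g_i$ is generated by the inertia groups over its finite critical values. If no two of the $g_i$ share a finite critical value, then the curve $g_1(s_1)=\dots=g_r(s_r)$ is irreducible.
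\end{lemma}

\begin{proof}
The compositum of the Galois closures is a tame cover of the projective line. The inertia groups over finite points generate a normal subgroup of its Galois group. The corresponding quotient is a tame cover ramified only over $\infty$, which is trivial by the Riemann--Hurwitz formula. So these inertia groups generate the whole Galois group, giving the first statement. Under the second hypothesis, each of them acts non-trivially on the generic fibre of at most one $g_i$. The Galois group is then the product of the monodromy groups, and is transitive on the product of the fibres.
\end{proof}

Fix $a=\lambda+\lambda^{-1}\in\cS'$ and $L\le q^\delta$. Let $n,n'\le L$ be distinct and prime to $p$. Pairs of bridges from $C_a$ with these spans that end on the same conic are described by the curve
\[
\cC:\quad f_n(\mu)=f_{n'}(\nu)=\zeta+\zeta^{-1},\qquad \mu\nu\zeta\ne0 .
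\]
Write $T$ for the common value. For any positive integer $\ell$ prime to $p$, the function $f_n(\mu^\ell)$ has the same finite critical values as $F_n$, and its ramification indices are $1$, $2$ and $8n\ell$. The finite critical values of $\zeta+\zeta^{-1}$ are $\pm2$. By Lemmas~\ref{lem:critical} and~\ref{lem:tame}, $\cC$ is geometrically irreducible, and it remains so on adjoining $\ell$-th roots of $\mu$ and $\nu$. By Kummer theory,
\begin{equation}\label{eq:kummer}
\mu^i\nu^j\text{ is an $\ell$-th power in }\Fb(\cC)\text{ only if $\ell$ divides $i$ and $j$.}
\end{equation}
The curve is also smooth, since at most one of the three maps ramifies over any finite value of $T$.

Write the two endpoints as $u_nP_\lambda(\mu)=(T,y_1,z_1)$ and $u_{n'}P_\lambda(\nu)=(T,y_2,z_2)$. By (\ref{eq:param}), the ratio of their parameters on $C_T$ is
\[
\omega=\frac{z_1-\zeta^{-1}y_1}{z_2-\zeta^{-1}y_2}.
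\]

\begin{lemma}\label{lem:independent}
Let $\ell\ne p$ be prime. If $\mu^i\nu^j\omega^r=g^\ell$ with $g\in\Fb(\cC)$, then $\ell$ divides $i$, $j$ and $r$.
\end{lemma}

\begin{proof}
By (\ref{eq:kummer}), it is enough to show that $\ell\mid r$. We use (\ref{eq:factor}) in the form
\begin{equation}\label{eq:norm}
(z_1-\zeta^{-1}y_1)(z_1-\zeta y_1)=k-T^2=(z_2-\zeta^{-1}y_2)(z_2-\zeta y_2).
\end{equation}

Suppose first that $\ell$ is odd. Write $\sqrt k=\zeta_0+\zeta_0^{-1}$. As $k\ne4$, the section $x=\sqrt k$ of the surface consists of two distinct lines, $z=\zeta_0^{-1}y$ and $z=\zeta_0y$. Since $\sqrt k$ is not a critical value of $f_n$, exactly $16n$ points $u_nP_\lambda(\mu)$ with $\mu\in\Fb^\times$ lie on this section. They are cut out by the equation $x\circ u_n^{-1}=a$, of degree at most $8n$, so each line contains at most $8n$ of them. Each line therefore contains exactly $8n$, and none lies on both lines. The same holds for $n'$.

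Choose a point of $\cC$ with $\zeta=\zeta_0$, the first endpoint on the first line, and the second endpoint on the second line. At this point $T-\sqrt k$ is a uniformizer, while $\mu$, $\nu$, $z_1-\zeta y_1$ and $z_2-\zeta^{-1}y_2$ are units. By (\ref{eq:norm}), $\omega$ vanishes to the same order as $k-T^2$, which is $1$ or $2$. Hence $\ell\mid r$.

Now suppose that $\ell=2$ and $r$ is odd. The curve has commuting automorphisms $\iota:\zeta\mapsto\zeta^{-1}$ and $\sigma:\mu\mapsto-\mu$. We have $\iota\omega=\omega^{-1}$ by (\ref{eq:norm}), and $\sigma\omega=-\omega$. The first relation gives $g\cdot\iota g=\pm\mu^i\nu^j$, so $\sigma$ multiplies $g\cdot\iota g$ by $(-1)^i$. The second gives $\sigma g=\gamma g$ for a constant $\gamma$ with $\gamma^2=(-1)^{i+1}$, so $\sigma$ multiplies $g\cdot\iota g$ by $(-1)^{i+1}$. This is a contradiction.
\end{proof}

Applying the lemma to one prime factor at a time, we see that $\mu^i\nu^j\omega^r$ is a $(q-1)$-th power only if $q-1$ divides $i,j,r$. The map $T$ is tame, of degree $O(L^2)$, and has $O(L)$ critical values. So the projective model of $\cC$ has genus $O(L^3)$. The zeros and poles of $\mu,\nu,\omega$ lie over $T=\infty$ or $T=\pm\sqrt k$. Let $\cC^*$ be the set of rational points with $T\in\cS$, which omits only $O(L^2)$ rational points of the projective model. Writing all characters as powers of one of order $q-1$, we obtain from Weil's bounds that
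\begin{equation}\label{eq:sum}
\sum_{\cC^*}\chi_1(\mu)\chi_2(\nu)\psi(\omega)=
\begin{cases}q+O(L^3\sqrt q)&\text{if }\chi_1=\chi_2=\psi=1,\\ O(L^3\sqrt q)&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Expand the indicator function of $I$ as $1_I(\mu)=\sum_\chi c_\chi\chi(\mu)$, so that the trivial character has coefficient $\theta$. Put $\|I\|=\sum_\chi|c_\chi|$. For a progression of length $N$ whose ratio has order $e$, this norm is
\[
\frac1e\sum_{m=0}^{e-1}\Big|\sum_{j=0}^{N-1}\exp(2\pi\sqrt{-1}\,mj/e)\Big|=O(\log q).
\]
Hence $1\le\|I\|=O(q^\delta\log q)$.

For a $d$-coset $Y$, let $N_n(Y)$ be the number of $P\in I$ with $u_nP\in Y$. We use only the spans $n\le L$ prime to $p$, and let $M\ge L/2$ be their number. We need three estimates, in which $Y$ runs over all $d$-cosets.

First, the zeros of $f_n^2-4$ are simple, so (\ref{eq:weil}) on the projective line gives
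\begin{equation}\label{eq:first}
\begin{aligned}
\sum_YN_n(Y)&=\frac12\sum_\mu1_I(\mu)\left(1+\legendre{f_n(\mu)^2-4}{q}\right)+O(L)\\
&=\frac{\theta q}2+O(\|I\|L\sqrt q).
\end{aligned}
\end{equation}

Second, let $n\ne n'$. Each $T\in\cS$ comes from two values of $\zeta$, and two endpoints on $C_T$ lie in the same $d$-coset exactly when $\omega$ is a $d$-th power. By (\ref{eq:sum}),
\begin{equation}\label{eq:second}
\begin{aligned}
\sum_YN_n(Y)N_{n'}(Y)&=\frac1{2d}\sum_{\psi^d=1}\sum_{\cC^*}1_I(\mu)1_I(\nu)\psi(\omega)\\
&=\frac{\theta^2q}{2d}+O(\|I\|^2L^3\sqrt q).
\end{aligned}
\end{equation}

Third, by Lemmas~\ref{lem:critical} and~\ref{lem:tame}, the monodromy group of $F_n$ is a transitive group generated by transpositions, so it is the full symmetric group. The plane curve $F_n(s)=F_n(s')$ thus has just two geometric components, one of them the diagonal. Each has degree $O(L)$, and so has $q+O(L^2\sqrt q)$ rational points. Therefore
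\begin{equation}\label{eq:diagonal}
\sum_YN_n(Y)^2\le4\,\#\{(s,s')\in(\F_q^\times)^2:F_n(s)=F_n(s')\}=O(q).
\end{equation}

Let $N(Y)=\sum_nN_n(Y)$. Expanding the square and using (\ref{eq:first})--(\ref{eq:diagonal}), we find that the terms in $M^2\theta^2q/d$ cancel, leaving
\[
\sum_Y\Big(N(Y)-\frac{\theta M}d\Big)^2=O\big(Lq+\|I\|^2L^5\sqrt q\big)=O(Lq).
\]
The last step uses $\delta\le1/20$. Thus $N(Y)\ge\theta M/(2d)\ge\theta L/(4d)$ for all but $O(d^2q/(\theta^2L))$ cosets.

Discard also the $O(L^3)=O(q/L)$ cosets reached by bridges of span at most $L$ from the exceptional points of Lemma~\ref{lem:counts}(3). For each remaining $Y$, a bridge of span at most $L$ from $I$ to $Y$ is determined by its two endpoints. By Lemma~\ref{lem:counts}(2), applied at both ends, at most $16$ of these bridges have any given level. So at least $\theta L/(64d)$ levels occur.
\end{proof}

\section{Proof of Theorem~\ref{thm:squares}}\label{sec:squares}

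Write $k-\beta^2=r^2$ with $r\ne0$. We have $\beta\ne0$, since $\zeta$ has odd order. The sets
\[
Q=\{(0,\pm r,\pm\beta)\},\qquad Q'=\{(\pm r,0,\pm\beta)\}
\]
are then disjoint $4$-cycles in $G_{p,k}$.

They lie in the same component. To see this, define $y_0=0$, $y_1=r$ and $y_{n+1}=\beta y_n-y_{n-1}$. This sequence has an odd period $N$, namely the order of $\zeta$ if $\zeta\ne1$, or $p$ if $\zeta=1$. Starting at $(0,r,\beta)$ and applying $m_1,m_2,m_1,\dots$, we reach $(y_{n+1},y_n,\beta)$ after any odd number $n$ of moves. For $n=N$, this is $(r,0,\beta)\in Q'$.

Let $\sigma_i$ be the automorphism that fixes the $i$-th coordinate and negates the other two. The group $\{1,\sigma_1,\sigma_2,\sigma_3\}$ acts simply transitively on $Q$ and on $Q'$, a fact also exploited in \cite{MYY}. It acts freely on their component. Indeed, a fixed point of some $\sigma_i$ has two zero coordinates, and the moves preserve the set of such points.

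Take a shortest path from $Q$ to $Q'$, with ends $P\in Q$ and $P'\in Q'$. Its four images under the group are disjoint. For distance from $Q$ is invariant, so two images could meet only at corresponding vertices, and the action is free.

The neighbours of $P$ in $Q$ are $\sigma_2P$ and $\sigma_3P$, whereas the neighbours of $P'$ in $Q'$ are $\sigma_1P'$ and $\sigma_3P'$. The four paths and four of the edges of $Q\cup Q'$ therefore form a cycle passing in order through
\[
P,\quad\sigma_2P,\quad\sigma_2P',\quad\sigma_3P',\quad\sigma_3P,\quad\sigma_1P,\quad\sigma_1P',\quad P' .
\]
Vertices four places apart in this list are exchanged by $\sigma_3$, so they are joined by the other four edges of $Q\cup Q'$. The cycle and any three of these diagonals form a subdivision of $K_{3,3}$. \qed

\section{The Cayley cubic}\label{sec:cayley}

For $k=4$, the critical values of Section~\ref{sec:critical} collapse to $\pm2$. In compensation, the moves become linear, as is well known. Let $\xi\in\Fb^\times$ have order $N$ dividing $q-1$ or $q+1$. For $i,j\in\Z/N\Z$, the point
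\[
[i,j]=\big(\xi^i+\xi^{-i},\ \xi^j+\xi^{-j},\ \xi^{i+j}+\xi^{-i-j}\big)
\]
is a vertex of $G_{q,4}$, and it determines $(i,j)$ up to an overall sign. The moves are
\[
m_1[i,j]=[i+2j,-j],\qquad m_2[i,j]=[i,-j-2i],\qquad m_3[i,j]=[i,-j].
\]

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=4$]
Take $N=q-1$. The products $m_3m_1$ and $m_3m_2$ act by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Together with $-1$, these generate the congruence subgroup $\Gamma(2)$, which is normal of index $6$ in $\mathrm{SL}_2(\Z)$. Since $m_3$ fixes $[1,0]$, the component of $[1,0]$ is a single orbit of $\Gamma(2)$. The group $\mathrm{SL}_2(\Z)$ is transitive on the vectors of order $N$, of which there are at least $6N^2/\pi^2$. So the component has at least $N^2/(2\pi^2)$ vertices.

Recall that the Cheeger constant of a graph is the least ratio of the number of edges leaving a set to the size of that set, over non-empty sets containing at most half of the vertices. By Selberg's theorem, the Schreier graphs of $\Gamma(2)$ on the cosets of its congruence subgroups, for a fixed generating set, have Cheeger constants bounded away from $0$ \cite[Chapter 4]{Lu}. Our two generators are realized by walks of length $2$, so the same is true of the component of $[1,0]$. Finally, for each $\eta>0$ there is $c(\eta)>0$ such that every sufficiently large graph with $V$ vertices, degrees at most $3$ and Cheeger constant at least $\eta$ has Hadwiger number at least $c(\eta)\sqrt V$ \cite[Theorem 1.2]{KN}. The result follows.
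\end{proof}

\begin{proposition}\label{prop:cayley}
For an odd prime $p$, the graph $G_{p,4}$ is planar if and only if $p\le7$.
\end{proposition}

\begin{proof}
Suppose $p\le7$. Up to permutations and sign changes, we have the following components. The vertex $(2,2,2)$ is isolated, and $(\pm2,0,0)$ form an edge. These give $4+6$ vertices. For $p=5,7$, there is a star centred at $(-1,-1,-1)$, giving $16$ more. For $p=7$, there is a $4$-cycle $(0,\pm3,\pm3)$ with a leaf at each corner, giving another $24$. All of these are planar, and they account for all $p^2+1$ vertices.

Now let $p\ge11$, and consider whichever of $p\pm1$ is divisible by $4$. If it has an odd prime factor $\ell$, take $N=4\ell$. The vertex $[\ell,4]$ has the form $(0,\beta,r)$, where $\beta=\xi^4+\xi^{-4}\ne\pm2$ and $\xi^4$ has order $\ell$. Then $4-\beta^2=r^2\ne0$, and Theorem~\ref{thm:squares} applies.

Otherwise it is a power of $2$ exceeding $8$, and we take $N=16$. For $i=2,6$, the set $O_i=\{[i,j]:j\text{ odd}\}$ is connected by the moves $m_2,m_3$. The vertices $[4,1],[4,-1],[4,-7],[4,7]$ form a $4$-cycle, and $m_1$ sends them to $O_6,O_2,O_6,O_2$ respectively. A further path joins $O_6$ to $O_2$ through $[4,3]$ and $[4,-3]$. This gives a $K_{3,3}$ minor with sides $\{[4,1],[4,-7],O_2\}$ and $\{[4,-1],[4,7],O_6\}$.
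\end{proof}

\section{Proof of Theorem~\ref{thm:planar}}\label{sec:planar}

For $p=2$, both graphs are forests. For odd $p$, the case $k=0$ is \cite[Theorem 1.1]{dCI}, and $k=4$ is Proposition~\ref{prop:cayley}. So let $p$ be odd and $k\ne0,4$, and suppose $G_{p,k}$ is planar. Theorem~\ref{thm:squares}, with $\beta=2$ and $\beta=-1$, shows that
\begin{equation}\label{eq:conditions}
\legendre{k-4}{p}=-1,\qquad\legendre{k-1}{p}\ne1 .
\end{equation}
We first bound $p$ by counting short cycles, following \cite{dCI}.

By (\ref{eq:conditions}), no vertex has a coordinate $\pm2$, and every conic $C_a$ has at most $p+1$ points. Label each edge by the coordinate it changes. In a cycle, consecutive labels differ, and a label that occurs must occur at least twice. Up to symmetry, the only possible patterns of length at most $6$ are therefore
\[
1212,\qquad121212,\qquad121323,\qquad123123 .
\]

On $C_a$, where $a=\lambda+\lambda^{-1}\ne\pm2$, the rotation $R$ acts on $(y,z)$ by a diagonalizable matrix with eigenvalues $\lambda^{\pm2}$. An alternating cycle of length $4$ thus requires its constant coordinate to be $0$, and one of length $6$ requires it to be $\pm1$. Cycles within one conic are disjoint. So there are at most $3(p+1)/4$ cycles of the first pattern, and at most $p+1$ of the second.

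The third pattern does not occur. Suppose such a cycle starts at $(x,y,z)$, and let $x',y'$ be the other values taken by the first two coordinates. The edges labelled $1$ give $yz=x+x'=y'z$, so $z=0$ and $x'=-x$. The edges labelled $3$ give $xy'=xy$, so $x=0$. Then $x'=x$, a contradiction.

For the fourth pattern, the starting point satisfies $m_1m_2m_3P=m_3m_2m_1P$. As in \cite[Section 6]{dCI}, this says that
\[
x\big((xy-z)^2-y^2\big)=y(x^2-z^2)=z\big((yz-x)^2-y^2\big)=0 .
\]
If one coordinate vanishes, then so does another, and $P$ lies on no cycle. Otherwise $z=\epsilon x$ and $x(y-\epsilon)=\epsilon'y$ for signs $\epsilon,\epsilon'$. For each choice of signs, $y$ determines $P$, and (\ref{eq:markoff}) becomes a monic quartic equation for $y$. So there are at most $16$ such cycles.

Writing $n_4$ and $n_6$ for the numbers of cycles of lengths $4$ and $6$, we have shown that $n_4\le3(p+1)/4$ and $n_6\le p+17$. The fixed points of $m_1$ satisfy $x=yz/2$ and $y^2(z^2-4)=4(z^2-k)$. By (\ref{eq:weil}), there are at most $p+3\sqrt p$ of them. The number of edges therefore satisfies $2E\ge3V-3(p+3\sqrt p)$.

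Consider a block of the graph, with $V_0$ vertices and $E_0$ edges. If it is neither an edge nor a cycle, then its $E_0-V_0+2$ faces are bounded by distinct cycles, whose lengths sum to $2E_0$. Comparing each length with $7$ gives
\[
5E_0\le7(V_0-1)+3n_4'+n_6',
\]
where $n_4',n_6'$ count the short cycles in the block. This also holds for an edge, or for a cycle of length at least $4$. Summing over blocks gives $5E\le7V+3n_4+n_6$. Together with (\ref{eq:carlitz}), we obtain
\[
p^2-4p+1\le V\le15(p+3\sqrt p)+6n_4+2n_6\le\tfrac{43}2p+45\sqrt p+\tfrac{77}2 .
\]
This fails for all $p\ge37$. At $p=37$, the left side is $1222$ and the right side is less than $1108$.

For $p\le7$, the only pair with $k\ne0,4$ satisfying (\ref{eq:conditions}) is $(p,k)=(5,1)$. By (\ref{eq:carlitz}), this graph has six vertices. They are the permutations of $(\pm1,0,0)$, and the graph is planar.

For $11\le p\le31$, Table~\ref{tab} lists all $k\ne0,4$ satisfying (\ref{eq:conditions}). Beside each is a value of $\beta$ for which $k-\beta^2$ is a non-zero square. The orders $5$, $7$ and $9$ are certified by the equations
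\[
\beta^2+\beta-1=0,\qquad\beta^3+\beta^2-2\beta-1=0,\qquad\beta^3-3\beta+1=0,
\]
respectively. For $p=23$, take $\zeta=2$ and $\zeta=4$. Theorem~\ref{thm:squares} shows that none of these graphs is planar. \qed

\begin{table}[ht]
\begin{tabular}{rlrc}
\toprule
$p$&$k$&$\beta$&order of $\zeta$\\
\midrule
11&$1,3$&3&5\\
13&$6,12$&10&7\\
&$9$&7&7\\
17&$1,7,11$&14&9\\
&$15$&13&9\\
19&$14,16$&3&9\\
&$3$&4&5\\
23&$1,15,18,21$&14&11\\
&$11$&10&11\\
29&$15,16,18,22$&3&7\\
&$1,12,19$&5&5\\
31&$7,25,27,28,30$&12&5\\
&$16$&18&5\\
\bottomrule
\end{tabular}
\medskip
\caption{Values $\beta=\zeta+\zeta^{-1}$ that settle the remaining cases.}\label{tab}
\end{table}

\section{Conclusion}\label{sec:conclusion}

The Markoff graphs have complete minors as large as any graph of degree $3$ with the same number of vertices can have, up to a constant factor. We have not determined that factor. In particular, we do not know whether $\had(G_{q,k})/q$ tends to $1$, the value allowed by the upper bound. Fields of characteristic $2$ are also left open, because the covers in Section~\ref{sec:count} are no longer tame.

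The expansion conjecture itself is not proved here. It would imply that any separator dividing the Markoff graph mod $p$ into parts of comparable size has order $p^2$ vertices. A complete minor of order $p$ is compatible with separators of order $p$. The limitation in our method is that Proposition~\ref{prop:key} allows a short progression at one end of a bridge, but requires a whole coset at the other. An estimate allowing short arcs of $R$-orbits at both ends would involve characters that vary with the conic, and Weil's bound does not apply to such sums.

\end{document}
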